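\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\SB}{\mathbf{SB}}
\newcommand{\eps}{\varepsilon}

\title{Tight Bounds for Minimizing the Flow Time of\\ Gradually Revealed Jobs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online preemptive scheduling for total flow time when each job is a chain of at most
$k$ operations, and the length of an operation is revealed only when its predecessor ends.
Lindermayr, Sch\"afer, Schl\"oter and Stougie showed that the best competitive ratio on one
machine lies between $\Omega(k)$ and $O(k^2)$. We close this gap with a deterministic
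$(18k+17)$-competitive algorithm that does not know $k$.

We also determine the deterministic ratio on several machines. The same algorithm is
$O(k\log\min\{P,n\})$-competitive on related machines, where $n$ is the number of jobs and $P$
is the ratio between the extreme job sizes. A matching lower bound holds already on two
identical machines, once $P$ and $n$ may be polynomially large in $k$. Both bounds carry over
to estimates with distortion $\mu$ and to $\eps$-clairvoyance, with $\mu$ or $1/\eps$ in place
of $k$. As a by-product, we obtain a randomized $O(\log^2 n)$-competitive nonclairvoyant
algorithm for related machines that needs no extra speed.
\end{abstract}

\section{Introduction}

In online flow-time scheduling, jobs are released over time and may be preempted. A job pays one
unit of cost for each unit of time between its release and its completion. The scheduler wants
to keep the total cost low without seeing future jobs. How well it can do depends on what it
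knows about the jobs that are already present.

\paragraph{Known sizes.}
If each size is announced at release, then running the job of least remaining size is optimal on
one machine~\cite{Sch68}. On $m\ge2$ identical machines, the best competitive ratio is
$\Theta(\log\min\{P,n/m\})$~\cite{LR07}. Here $n$ is the number of jobs and $P$ is the largest
size divided by the smallest.

\paragraph{Gradually revealed jobs.}
A program often discovers its next piece of work only by finishing the current one. Lindermayr,
Sch\"afer, Schl\"oter and Stougie~\cite{LSSS26} model such a job as a chain of at most $k$
operations. The scheduler sees the length of the current operation and nothing beyond it. The
first operation may be an arbitrarily small part of the job, so it gives no bounded estimate of
the size.

For one machine, they give an $O(k^2)$-competitive algorithm and an $\Omega(k)$ lower bound,
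which holds even with randomization. They leave the gap open. Their analysis loses one factor
of $k$ because a job can have many operations of similar length. It loses another because a job
can have operations at many different scales.

\paragraph{Several machines.}
With several machines there are two sources of loss, the missing information and the logarithm
above. The known lower bounds give only their sum. For size estimates with distortion $\mu$,
for example, they give $\Omega(\mu+\log P)$, while the algorithm of Azar, Peretz and
Touitou~\cite{APT22} for identical machines is $O(\mu\log P)$-competitive. For gradually
revealed jobs, we know of no earlier result on several machines.

\subsection{Our Results}

Let $m_0$ be the number of machines of maximum speed, capped at $n$, and let
$R:=\min\{P,n/m_0\}$. Thus $R\le\min\{P,n\}$, and $R=\min\{P,n/m\}$ on $m\le n$ identical
machines. Both the algorithm and the optimum may migrate jobs. We analyze a deterministic
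algorithm $\SB$ (staged balance) that knows none of the parameters of the input.

\begin{enumerate}
\item On one machine, $\SB$ is $(18k+17)$-competitive (Theorem~\ref{thm:single}). Together with
the lower bound of~\cite{LSSS26}, this shows that the optimal ratio is $\Theta(k)$, with or
without randomization. For $k=2$, the bound drops from $672$ to $53$.

\item On related machines, $\SB$ is $O(k\log(2R))$-competitive (Theorem~\ref{thm:related}).

\item On any number $m\ge2$ of identical machines, every deterministic algorithm has ratio
$\Omega(k\log R)$, provided that $R$ is at least a fixed power of $k$ (Theorem~\ref{thm:lb}).
So the two losses multiply, and $\SB$ is optimal up to a constant factor.
\end{enumerate}

The upper bounds are proved in a general model of \emph{staged} jobs, and the lower bound uses
little about the information model. As a result, the deterministic ratio on several machines is
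also $\Theta(\mu\log R)$ for estimates with distortion $\mu$, and $\Theta(\eps^{-1}\log R)$ for
$\eps$-clairvoyance, under the same proviso on $R$. In particular, no deterministic algorithm
improves on the $O(\mu\log P)$ bound of~\cite{APT22}. The case $k=1$ gives the optimal ratio
$O(\log n)$ for related machines with known sizes. All earlier online bounds that we know for
that problem are in terms of $P$.

Our method for related machines also applies when sizes are completely hidden.

\begin{enumerate}
\setcounter{enumi}{3}
\item There is a randomized nonclairvoyant $O(\log^2n)$-competitive algorithm for related
machines (Theorem~\ref{thm:nc}). To our knowledge, this is the first polylogarithmic bound for
this problem without speed augmentation. We do not claim that it is tight.
\end{enumerate}

\subsection{Our Techniques}

Our starting point is the ZigZag algorithm of Azar, Leonardi and Touitou~\cite{ALT22} for
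distorted estimates. A started (\emph{partial}) job may be almost finished, so a volume argument
can only count untouched (\emph{full}) jobs. ZigZag lets its partial jobs alternate between two
behaviors. Reluctant jobs delay their own preemption, which leaves enough full jobs to pay for
the partial ones. Eager jobs yield at once, which creates moments when no job of lower class is
waiting. Neither behavior refers to the distortion. We use this alternation for jobs whose
apparent size keeps growing.

\paragraph{The algorithm.}
We implement the alternation with the counting rule of Gupta, Kumar, Panigrahi and
Wang~\cite{GKPW26}: a job is started only if a constant fraction of the pending jobs are full.
As in~\cite{LSSS26,GKLSY26}, a job counts as full again whenever its class increases. On one
machine, $\SB$ is the algorithm of~\cite{LSSS26} up to tie-breaking and the choice of that
constant, so our contribution there is the analysis. With our constant, the algorithm can be
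reluctant only when the number of partial jobs is even, just as in ZigZag.

\paragraph{One machine.}
We cut the past into blocks according to the largest class processed from then on. A job that
is pending in the optimum is charged only for the work that \emph{the algorithm} has done on it.
This is close in spirit to the reduced and effective instances of~\cite{GKPW26,GKLSY26}. The
charges decay geometrically over the blocks, however often the job has changed class. The
difficulty is that every reluctant step can add $\Theta(k)$ jobs. A parity argument shows that a
run of such steps, however long, has to be paid for only once.

\paragraph{Related machines.}
The counting rule ensures that either all machines work on the classes up to $i$, or a constant
fraction of the jobs in these classes (ignoring one job) run on the fastest machines. We compare
the number of machines so used with a smoothed version of the optimum's queue length. The
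smoothing follows a differential equation determined by the speeds. By concavity, it increases
the integral of the queue length by at most a factor of two.

\paragraph{The lower bound.}
Streams of unit jobs, as in~\cite{LR07}, occupy the algorithm most of the time. The optimum can
postpone them slightly, which lets it pool all spare capacity as if it had one fast machine. The
algorithm cannot do this, since only about $m/2$ long jobs arrive at a time. At the end we make
each long job slightly longer than the work it has received, as in~\cite{MPT94,ALT22}. The
optimum is then empty, while the algorithm holds $\Omega(km)$ jobs at each of $\Omega(\log R)$
scales.

\subsection{Related Work}

Charging partial jobs to full jobs goes back to semi-clairvoyant scheduling~\cite{BLMP04}. For
estimates with distortion $\mu$ on one machine, the ratio was improved from
$O(\mu^2)$~\cite{ALT21} to $O(\mu\log\mu)$~\cite{ALT22}, and then to the optimal
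$O(\mu)$~\cite{GKPW26}. In the $\eps$-clairvoyant model of~\cite{YT17}, the optimal deterministic
ratio on one machine is $\lceil1/\eps\rceil$~\cite{GKLSY25}. The online-estimate model
of~\cite{GKLSY26} contains both models and has ratio $\Theta(\mu/\eps)$. It does not cover
gradually revealed jobs, whose last operation may be tiny. Theorem~\ref{thm:single} recovers
these three optimal bounds up to constants, and we claim no novelty for them.

For related machines with known sizes, Garg and Kumar gave the first polylogarithmic
ratio~\cite{GK06a} and improved it to $O(\log^2P)$~\cite{GK06b}. An $O(\log P)$ bound is due to
Anand, Garg and Kumar~\cite{AGK09}. This line of work concerns schedules without migration,
whereas our algorithms migrate.

For nonclairvoyant scheduling, randomized multilevel feedback~\cite{KP03} is
$O(\log n)$-competitive on one machine and $O(\log n\cdot\log(n/m))$-competitive on identical
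machines~\cite{BL04}. There is an $\Omega(\log n)$ lower bound~\cite{MPT94}. With extra speed,
constant ratios are possible even on unrelated machines~\cite{IKMP14}.

\paragraph{Paper Organization.}
Section~\ref{sec:prelim} defines staged jobs. Section~\ref{sec:alg} describes $\SB$ and proves
both upper bounds. Section~\ref{sec:lb} states the lower bound, which is proved in
Appendix~\ref{app:lb}. Appendix~\ref{app:nc} treats the nonclairvoyant case.

\section{Preliminaries}\label{sec:prelim}

There are $m$ machines with speeds $v_1\ge\dots\ge v_m>0$. Job $q$ has release time $r_q\ge0$
and size (or volume) $p_q>0$. At any time, a machine runs at most one job and a job runs on at
most one machine. A job is \emph{pending} from its release until its completion. Let $\delta(t)$
and $\delta^*(t)$ be the numbers of pending jobs in the algorithm and in a fixed optimal
schedule. The two costs are $\alg=\int\delta$ and $\opt=\int\delta^*$. We write $\log$ for the
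base-$2$ logarithm.

We consider the following information models.
\begin{itemize}
\item \emph{Operations}~\cite{LSSS26}. A job is a chain of at most $k$ operations. The length of
the first is revealed at release, and that of each later one when its predecessor ends.
Operations of length zero can be ignored.
\item \emph{Distortion}~\cite{ALT21}. A job comes with an estimate $\tilde p_q$ such that
$\tilde p_q/\mu_2\le p_q\le\mu_1\tilde p_q$, where $\mu_1,\mu_2\ge1$. The distortion is
$\mu=\mu_1\mu_2$.
\item \emph{Online estimates}~\cite{GKLSY26}. Such an estimate appears once the job has received
some job-dependent amount of work, at most $(1-\eps)p_q$. As in~\cite{GKLSY26}, we assume in this
model that sizes are at least $1$. In the special case of \emph{$\eps$-clairvoyance}, the exact
size appears after exactly $(1-\eps)p_q$ work.
\end{itemize}

\begin{defn}[staged input]\label{def:staged}
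In a \emph{staged input}, each job is divided into finitely many consecutive \emph{stages} of
positive volume, labeled by strictly increasing integers called \emph{classes}. The first stage
begins at release, and each later stage begins when its predecessor ends. The algorithm learns
the class of a stage when it begins, but not its volume. The class of a pending job is that of
its current stage.

The input has \emph{spread} $\kappa\ge1$ if there is an $a>0$ such that, for every job and every
$i$:
\begin{enumerate}
\item[(S1)] when a stage of class $i$ begins, the job has remaining volume at least $a2^i$;
\item[(S2)] the stages of class at most $i$ have total volume at most $\kappa a2^i$.
\end{enumerate}
\end{defn}

The algorithm knows neither $a$ nor $\kappa$, and the number of stages is unrestricted.

\begin{prop}\label{prop:models}
An input can be presented online as a staged input of spread $2k$ in the operations model,
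$2\mu$ in the distortion model, and $2\mu/\eps$ in the online-estimate model.
\end{prop}
\begin{proof}
In each case we define a nondecreasing class, and start a new stage whenever it increases.

For operations, use $\lfloor\log x\rfloor$, where $x$ is the greatest length revealed so far for
the job. A stage of class $i$ begins with an operation of length at least $2^i$. The stages of
class at most $i$ consist of at most $k$ operations, each shorter than $2^{i+1}$. So $a=1$ and
$\kappa=2k$ work. For distortion, use $\lfloor\log\tilde p_q\rfloor$ and $a=1/\mu_2$.

For online estimates, let $x$ be the work received so far. Until the estimate appears, use
$\lfloor\log\max\{1,x\}\rfloor$. When it appears, fix the class permanently at the current value
of $\lfloor\log\max\{1,x,\tilde p_q\}\rfloor$. Every stage begins with at least $\eps p_q$ volume
left, and its class $i$ satisfies $2^i\le\mu_2p_q$. This gives (S1) with $a=\eps/\mu_2$. If the
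final class is at most $i$, then $p_q\le\mu_12^{i+1}$. Otherwise the class exceeds $i$ after at
most $2^{i+1}$ work. This gives (S2).
\end{proof}

In Section~\ref{sec:alg} we choose the units of volume and time so that $a=v_1=1$. The total
volume $V:=\sum_qp_q$ then satisfies $V\le\opt$.

\section{The \texorpdfstring{$\SB$}{SB} Algorithm}\label{sec:alg}

\subsection{The Algorithm}

Every pending job is marked \emph{full} or \emph{partial}, and only partial jobs are processed.
Let $f$ and $h$ be the current numbers of full and partial jobs. A subscript restricts a count
to a range of classes, as in $f_{>i}$, $h_{\le i}$ or $\delta_{=i}$. An \emph{event} is a release
or the end of a stage. Ties are broken arbitrarily.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\textbf{Algorithm $\SB$.} At each time when events occur:
\begin{enumerate}
\item Remove the completed jobs. Mark as full every job that now begins a stage.
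\item While $h<2f$: let $q$ be a full job of lowest class, and let $i$ be its class. If
$h_{\le i}<m$, mark $q$ as partial. Otherwise leave the loop.
\item Sort the partial jobs by nondecreasing class. Until the next event, run the $j$-th of them
on machine $j$, for $j=1,\dots,\min\{h,m\}$.
\end{enumerate}
\end{minipage}}
\end{center}

By Proposition~\ref{prop:models}, the next two theorems imply the deterministic upper bounds
stated in the introduction.

\begin{thm}\label{thm:single}
On one machine, $\SB$ is $(9\kappa+17)$-competitive for inputs of spread $\kappa$.
\end{thm}

\begin{thm}\label{thm:related}
On related machines, $\SB$ is $O(\kappa\log(2R))$-competitive for inputs of spread $\kappa$.
\end{thm}

\subsection{Analysis}

There are finitely many events, and the marks and classes are constant between them. We write
$s^-$ for the state on a short event-free interval ending at $s$. A full job has not been
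processed in its current stage. By (S1), a full job of class $i$ therefore has remaining volume
at least $2^i$.

If some job is pending, then Step~2 ends with $h\ge1$, so machine $1$ is busy. Hence the times
with $\delta(t)>0$ have measure at most $V\le\opt$.

\subsubsection{Bounding Partial Jobs by Full Jobs}

\begin{prop}\label{prop:balance}
At all times, $h_{>i}\le2f_{>i}+2$ for every $i$. In particular, $\delta\le3f+2$.
\end{prop}
\begin{proof}
Step~1 neither increases $h_{>i}$ nor decreases $f_{>i}$. Marking $q$ as partial affects these
counts only if the class of $q$ exceeds $i$. In that case all full jobs have class above $i$.
Before the marking we thus have $h_{>i}\le h\le2f-1=2f_{>i}-1$. The marking raises $h_{>i}$ by
one and lowers $f_{>i}$ by one, so the inequality holds afterwards. For the second claim, take
$i$ below all classes.
\end{proof}

\begin{prop}\label{prop:prefix}
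After Step~2, the following hold for every $i$.
\begin{enumerate}
\item[(a)] If $h_{\le i}<m$, then $\delta_{\le i}\le\frac32h_{\le i}+1$.
\item[(b)] If $h_{\le i}=0$ and $f_{\le i}\ge1$, then $f_{\le i}=1$ and $h=2f$.
\end{enumerate}
\end{prop}
\begin{proof}
We may assume $h_{\le i}<m$ and $f_{\le i}\ge1$. A lowest-class full job then has class at most
$i$, so the loop can only have ended because $h\ge2f$. By Proposition~\ref{prop:balance},
\[
2f\le h\le h_{\le i}+2f_{>i}+2 .
\]
Hence $f_{\le i}\le h_{\le i}/2+1$, which gives (a). If $h_{\le i}=0$, then $f_{\le i}=1$ and
the two ends of the display are equal. This gives (b).
\end{proof}

\subsubsection{Bounding Full Jobs on One Machine}

Let $m=1$. A job becomes partial only if its class is below that of every partial job. So the
partial jobs have distinct classes, and a job that becomes partial is processed immediately.

Fix a time $t$ at which there is no event and $\delta(t)>0$. Our goal is the following lemma.

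\begin{lem}\label{lem:single}
$f(t)\le(3\kappa+4)\,\delta^*(t)+1$.
\end{lem}

\begin{defn}[blocks]
Let $s_0$ be the earliest time such that the machine is busy throughout $[s_0,t]$. Given
$s_b<t$, let $\lambda_b$ be the largest class processed in $[s_b,t)$. Let $s_{b+1}$ be the
supremum of the times in $[s_b,t)$ at which this class is processed. The construction ends with
$s_B=t$. We call $[s_b,s_{b+1})$ \emph{block $b$}.
\end{defn}

We have $\lambda_0>\lambda_1>\dots>\lambda_{B-1}$. For $b\ge1$, the job running at $s_b^-$ has
class $\lambda_{b-1}$. No job is pending at $s_0^-$, so each job pending in the algorithm at $t$
was released in some block.

\begin{defn}[lazy and clean]
For $1\le b\le B$, the time $s_b$ is \emph{lazy} if some job pending at $s_b^-$ has class below
$\lambda_{b-1}$. Otherwise it is \emph{clean}. The time $s_0$ is clean.
\end{defn}

At a lazy time there is exactly one such job, by Proposition~\ref{prop:prefix}(b). We call it
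the job \emph{skipped} at $s_b$. Classes never decrease, so it is the only job released before
$s_b$ that can be processed in $[s_b,t)$. If $s_b$ is clean, no job released before $s_b$ is
processed in $[s_b,t)$.

Let $Q^*$ be the set of jobs pending in the optimum at $t$, and let $o_b$ be the number of them
released in block $b$. Define
\[
w_b:=\sum_{d\ge b}o_d\,2^{\lambda_d-\lambda_b}.
\]
The $\lambda_b$ are strictly decreasing integers, so
\begin{equation}\label{eq:geo}
\sum_bw_b=\sum_do_d\sum_{b\le d}2^{\lambda_d-\lambda_b}\le2\delta^*(t).
\end{equation}

\begin{prop}\label{prop:volume}
For $b<B$, consider the jobs outside $Q^*$ that were released in $[s_b,t)$. Their total
remaining volume in the algorithm at $t$ is at most $\kappa2^{\lambda_b}w_b$ if $s_b$ is clean,
and at most $\kappa2^{\lambda_b}(w_b+1)$ if $s_b$ is lazy.
\end{prop}
\begin{proof}
Let $N$ be the set of all jobs released in $[s_b,t)$, and let $x_q$ be the work that the
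algorithm has done on $q$ by time $t$. Let $X$ be its work in $[s_b,t)$ on jobs outside $N$. The
optimum completes $N\setminus Q^*$ within $[s_b,t]$, and the algorithm is busy throughout. Thus
\[
\sum_{q\in N\setminus Q^*}p_q\le t-s_b=X+\sum_{q\in N}x_q,
\qquad\text{so}\qquad
\sum_{q\in N\setminus Q^*}(p_q-x_q)\le X+\sum_{q\in N\cap Q^*}x_q .
\]
A job released in block $d$ has been processed only in classes up to $\lambda_d$, so
$x_q\le\kappa2^{\lambda_d}$ by (S2). The last sum is therefore at most $\kappa2^{\lambda_b}w_b$.
If $s_b$ is clean, then $X=0$. Otherwise $X$ is work on a single job in classes up to
$\lambda_b$, so $X\le\kappa2^{\lambda_b}$.
\end{proof}

We cannot afford the extra term at every lazy time. The next proposition, which is where the
alternation is used, lets us avoid it.

\begin{prop}\label{prop:parity}
If $s_b,s_{b+1},\dots,s_c$ are all lazy, then at most two of the jobs pending in the algorithm
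at $t$ were released in $[s_b,s_c)$.
\end{prop}
\begin{proof}
Let $b\le d<c$. At $s_{d+1}^-$, each partial job other than the running one has class above
$\lambda_d$. Such a job was processed in that class when it last became partial, so this
happened before $s_d$. Therefore $h(s_{d+1}^-)\le h(s_d^-)+1$. Both counts are even by
Proposition~\ref{prop:prefix}(b), so in fact $h(s_{d+1}^-)\le h(s_d^-)$.

Just before a lazy time we have $\delta=\frac32h$. It follows that
$\delta(s_c^-)\le\delta(s_b^-)$. All jobs pending at $s_b^-$, except possibly the running job
and the skipped job, remain pending until $t$. This leaves room at $s_c^-$ for at most two jobs
released in $[s_b,s_c)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:single}]
Let $G$ be the set of full jobs at $t$, excluding the jobs of $Q^*$ and the job skipped at
$s_B=t$, if there is one. Then $f(t)\le|G|+\delta^*(t)+1$.

Group the blocks into \emph{epochs} by starting a new epoch at each clean $s_b$ with $b<B$.
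Consider an epoch with blocks $b,\dots,c$. Then $s_b$ is clean, $s_{b+1},\dots,s_c$ are lazy,
and $s_{c+1}$ is clean or equals $t$. A job of $G$ released in this epoch is pending at
$s_{c+1}^-$ and is not skipped there. Its class at $t$ is thus at least $\lambda_c$, and its
remaining volume is at least $2^{\lambda_c}$. We count these jobs in two cases.

\textbf{Case 1: no job of $Q^*$ was released in the epoch.}
Then $2^{\lambda_b}w_b=2^{\lambda_c}w_c$. Proposition~\ref{prop:volume}, applied at the clean
time $s_b$, shows that at most $\kappa w_c$ jobs of $G$ were released in the epoch.

\textbf{Case 2: some job of $Q^*$ was released in the epoch.}
The jobs of $G$ released in block $b$ have class at least $\lambda_b$ at $t$, except possibly
the one skipped at $s_{b+1}$. By Proposition~\ref{prop:volume} at $s_b$, there are at most
$\kappa w_b+1$ of them. Now suppose $c>b$. By Proposition~\ref{prop:parity}, at most two jobs of
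$G$ were released in $[s_{b+1},s_c)$. By Proposition~\ref{prop:volume} at $s_c$, at most
$\kappa(w_c+1)$ were released in block $c$.

So each epoch contributes at most $\kappa\sum_{d=b}^cw_d$ jobs, plus $\kappa+3$ in Case~2. At
most $\delta^*(t)$ epochs fall under Case~2. By \eqref{eq:geo},
$|G|\le(3\kappa+3)\delta^*(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Since $\delta(t)>0$, the volume released in $[s_0,t)$ exceeds $t-s_0$. Hence $\delta^*(t)\ge1$.
Proposition~\ref{prop:balance} and Lemma~\ref{lem:single} now give
\[
\delta(t)\le(9\kappa+12)\delta^*(t)+5\le(9\kappa+17)\delta^*(t).
\]
Integrating over $t$ proves the theorem.
\end{proof}

\subsubsection{Bounding Full Jobs on Related Machines}

Now let the machines be arbitrary. Let $p_{\min}$ and $p_{\max}$ be the extreme job sizes. By
(S1), only classes with $2^i\le p_{\max}$ occur. Let $\hat f_i(t)$ count the jobs pending in the
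algorithm that have class at most $i$ and remaining volume at least $2^i$. This count includes
all full jobs of class $i$.

\begin{lem}\label{lem:related}
If $2^i\le p_{\max}$, then $\int\hat f_i\le10\min\{\kappa,p_{\max}/2^i\}\cdot\opt$.
\end{lem}

\begin{defn}[capacity]
Let $S(j):=v_1+\dots+v_{\min\{j,m\}}$ for integers $j\ge0$, and interpolate linearly between
integers.
\end{defn}

The function $S$ is nondecreasing and concave, and its right derivative $S'$ is positive on
$[0,m)$. The optimum processes volume at rate at most $S(\delta^*)$. The algorithm processes the
classes up to $i$ at rate exactly $S(h_{\le i})$.

We first construct the smoothed queue length. The potential in the proof resembles those used
for speed scaling~\cite{BCP09}.

\begin{prop}\label{prop:smooth}
For every $U>0$ there is a continuous function $y\colon[0,\infty)\to[0,m)$, independent of the
algorithm, such that $\int y\le2\opt$ and, for all $s\le t$,
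\[
\int_s^t\bigl(S(\delta^*)-S(y)\bigr)\le
U\bigl(y(t)-y(s)\bigr)-U\Bigl(\max_{[s,t]}y-y(t)\Bigr).
\]
\end{prop}
\begin{proof}
Let $\varphi(x):=\max\{x,x/2\}$, and define $y$ by
\[
y(0)=0,\qquad Uy'=\varphi\bigl(S(\delta^*)-S(y)\bigr).
\]
The function $\delta^*$ is constant on each of finitely many intervals, and the right side is
Lipschitz in $y$. So there is a unique continuous solution. On each interval, $y$ either stays
at $\min\{\delta^*,m\}$ or moves strictly towards this value without reaching it. Hence
$0\le y<m$.

The equation can be rewritten as $S(\delta^*)-S(y)=Uy'-U\max\{-y',0\}$. The total decrease of
$y$ on $[s,t]$ is at least $\max_{[s,t]}y-y(t)$. Integrating gives the displayed inequality.

For the bound on $\int y$, let $\Phi(z):=\int_0^zdx/S'(x)$. Concavity gives
$S(\delta^*)-S(y)\le S'(y)(\delta^*-y)$. The function $\varphi$ is increasing and positively
homogeneous, so at all but finitely many times
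\[
U\frac{d}{dt}\Phi(y)=\frac{\varphi(S(\delta^*)-S(y))}{S'(y)}
\le\varphi(\delta^*-y)\le\delta^*-\frac y2 .
\]
Since $\Phi(y)$ starts at $0$ and is nonnegative, integration gives $\int y\le2\int\delta^*$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:related}]
Let $W:=\min\{\kappa2^i,p_{\max}\}$, so that $W\ge2^i$. Take $y$ from
Proposition~\ref{prop:smooth} with $U=3W$. Fix a time $t$ without events, and let $s\in[0,t]$ be
minimal such that $h_{\le i}\ge y$ almost everywhere on $[s,t]$.

Let $Z$ be the set of jobs of class at most $i$ that are pending at $s^-$. If $s=0$, it is empty.
If $s>0$, minimality and the continuity of $y$ give $h_{\le i}(s^-)\le y(s)<m$. In both cases,
using Proposition~\ref{prop:prefix}(a),
\[
|Z|\le\tfrac32y(s)+1 .
\]

Let $N$ be the set of jobs released in $[s,t]$, and let $Q^*$ be the set pending in the optimum
at $t$. Let $x_q\le W$ be the work that the algorithm has done on $q$ by time $t$ in classes up
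to $i$. During $[s,t]$, all work in these classes goes to $N\cup Z$. Therefore
\[
\int_s^tS(y)\le\sum_{q\in N\setminus Q^*}x_q+W\bigl(|Z|+\delta^*(t)\bigr).
\]
Every job counted by $\hat f_i(t)$ lies in $N\cup Z$ and has $p_q\ge x_q+2^i$. The optimum
completes $N\setminus Q^*$ within $[s,t]$, so
\[
\int_s^tS(\delta^*)\ge\sum_{q\in N\setminus Q^*}p_q
\ge\sum_{q\in N\setminus Q^*}x_q+2^i\bigl(\hat f_i(t)-|Z|-\delta^*(t)\bigr).
\]
Subtracting and applying Proposition~\ref{prop:smooth}, we get
\[
2^i\hat f_i(t)\le3W\bigl(y(t)-y(s)\bigr)+2W\bigl(|Z|+\delta^*(t)\bigr)
\le W\bigl(3y(t)+2\delta^*(t)+2\bigr),
\]
where the terms in $y(s)$ cancel. Integrating over the times with $\delta(t)>0$ gives
$2^i\int\hat f_i\le(6+2+2)\,W\cdot\opt$.
\end{proof}

It remains to count the classes that matter. For the bound in $n$ we discard very large and very
small classes, as is customary on identical machines (compare~\cite{LR07}).

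\begin{proof}[Proof of Theorem~\ref{thm:related}]
By Proposition~\ref{prop:balance}, $\alg\le3\int f+2\opt$.

\textbf{The bound in $P$.}
Let $i_0$ be the largest integer with $\kappa2^{i_0}\le p_{\min}/2$. By (S2), a pending job of
class at most $i_0$ has remaining volume at least $p_{\min}/2\ge2^{i_0}$. Hence
$f\le\sum_{i\ge i_0}\hat f_i$. At most $\log P+3$ indices $i\ge i_0$ have
$\kappa2^i\le p_{\max}$. Over the other indices, the values $p_{\max}/2^i$ sum to at most
$2\kappa$. Lemma~\ref{lem:related} gives $\int f\le10\kappa(\log P+5)\opt$.

\textbf{The bound in $\nu:=n/m_0$.}
Let $\beta:=\min\{h,m_0\}$. The first $m_0$ machines have speed $1$, so $\int\beta\le V$. Since
$\beta\ge1$ whenever a job is pending, Proposition~\ref{prop:prefix}(a) gives
\begin{equation}\label{eq:beta}
h_{\le i}<m_0\quad\Longrightarrow\quad\delta_{\le i}\le3\beta .
\end{equation}
Taking $i$ above all classes shows that $\min\{\delta,m_0\}\le3\beta$ at all times. Thus
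$\delta\le3\nu\beta$ and $\alg\le3\nu\,\opt$. This suffices if $\nu\le\kappa$, so assume
$\kappa<\nu$. We split the classes into three ranges.
\begin{itemize}
\item Classes with $2^i>V/m_0$ are reached by fewer than $m_0$ jobs. They contribute at most
$\int\min\{\delta,m_0\}\le3V$ to $\int f$.
\item Let $i_1$ be the largest integer with $\kappa2^{i_1}\le V/(m_0\nu^2)$. By (S2), the classes
up to $i_1$ hold at most $V/\nu$ volume in total. So $h_{\le i_1}\ge m_0$ holds for at most
$V/(\nu m_0)=V/n$ time. With \eqref{eq:beta}, these classes contribute at most $V+3V$.
\item At most $\log(\kappa\nu^2)+1=O(\log(2\nu))$ classes remain. Each contributes at most
$10\kappa\,\opt$ by Lemma~\ref{lem:related}.
\end{itemize}
Hence $\alg=O(\kappa\log(2\nu))\,\opt$.
\end{proof}

\section{Lower Bound}\label{sec:lb}

For deterministic algorithms, the product in Theorem~\ref{thm:related} is unavoidable even when
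all speeds are equal.

\begin{thm}\label{thm:lb}
Let $m\ge2$, $d\ge144$ and $R_0\ge d^{20}$. Consider $m$ identical machines in the operations
model with $k=d$, the distortion model with $\mu=d$, or the $\eps$-clairvoyant model with
$\eps=1/d$. Every deterministic algorithm has competitive ratio $\Omega(d\log R_0)$ on the inputs
with $P\le R_0$ and $n/m\le R_0$. The hidden constant is absolute.
\end{thm}

The proof is in Appendix~\ref{app:lb}. For $d<144$, the $\Omega(\log P)$ and $\Omega(\log(n/m))$
lower bounds for known sizes~\cite{LR07} already match Theorem~\ref{thm:related}.

\section{Discussion and Open Problems}

For gradually revealed jobs, the competitive ratio on one machine is $\Theta(k)$. On several
identical or related machines, the deterministic ratio is $\Theta(k\log R)$ once $R$ is
polynomially large in $k$. One parameter-free algorithm achieves both.

We have not determined the leading constant on one machine, and we have not optimized the
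exponent $20$ in Theorem~\ref{thm:lb}. The adversary in that theorem adapts to the algorithm, so
the theorem says nothing about randomized algorithms. Our algorithm migrates jobs, and we do not
know whether Theorem~\ref{thm:related} can be matched without migration. It would also be
interesting to extend the bounds for staged inputs to weighted flow time.

\appendix

\section{A Nonclairvoyant Algorithm for Related Machines}\label{app:nc}

Here the algorithm learns a size only when the job completes. We use the randomized multilevel
feedback rule of~\cite{KP03,BL04}, and Proposition~\ref{prop:good} follows the probabilistic
argument of those papers. The new ingredient is Proposition~\ref{prop:smooth}. The counting rule
is not needed.

As is usual for multilevel feedback, a lower bound on the sizes is known. We take it to be $1$,
and the ratio does not depend on it. We also take $v_1=1$ and $n\ge2$.

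\subsection{The Algorithm}

Number the jobs $1,2,\dots$ in order of release. Job $j$ draws an independent exponential
variable $\xi_j$ with rate $\rho_j:=4\ln(j+1)$. Its thresholds are
\[
\theta_{j,0}:=0,\qquad\theta_{j,i}:=2^{i-1}\bigl(2-\min\{\xi_j,1\}\bigr)\quad(i\ge1).
\]
A pending job $j$ has class $i$ while the work it has received lies in
$[\theta_{j,i},\theta_{j,i+1})$. The algorithm sorts the pending jobs by class, and within a
class by number. It assigns the first $\min\{\delta,m\}$ of them to the machines in this order,
fastest machine first.

\begin{thm}\label{thm:nc}
On related machines, this algorithm is $O(\log^2n)$-competitive against an oblivious adversary.
\end{thm}

\subsection{Analysis}

\begin{lem}\label{lem:nc}
For every class $i$, we have $\mathbb E\int\delta_{=i}=O(\log n)\cdot\opt$.
\end{lem}

Fix $i$, and let $W:=2^{i+1}$ and $\gamma:=2^{i-1}/\rho_n$. Call job $j$ \emph{relevant} if
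$p_j>\theta_{j,i}$, and \emph{good} if $p_j\ge\theta_{j,i}+\gamma$. Let $\Delta\ge0$ be the
maximum, over all possibly empty intervals of job numbers, of the number of relevant jobs minus
six times the number of good jobs.

\begin{prop}\label{prop:good}
$\mathbb E\Delta=O(\log n)$.
\end{prop}
\begin{proof}
For $i=0$ all jobs are good. For $i\ge1$, put $z_j:=2-p_j/2^{i-1}$. A job with $z_j>1/2$ is
relevant only if $\xi_j>1/2$. The expected number of such relevant jobs is at most
$\sum_j(j+1)^{-2}<1$.

If $z_j\le1/2$, then $z_j+1/\rho_n<1$. Such a job is relevant exactly when $\xi_j>z_j$, and good
exactly when $\xi_j\ge z_j+1/\rho_n$. Condition on which of these jobs are relevant, and list
the relevant ones by number. By memorylessness, they are good independently, each with
probability at least $e^{-\rho_j/\rho_n}>1/3$.

By the Chernoff bound, $\ell$ consecutive jobs of the list contain fewer than $\ell/6$ good jobs
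with probability at most $e^{-\ell/24}$. There are at most $n^2$ such runs. So with probability
at least $1-1/n$, no run of length at least $72\ln n$ fails. Since $\Delta\le n$ always, we get
$\mathbb E\Delta\le72\ln n+2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nc}]
Take $y$ from Proposition~\ref{prop:smooth} with $U=W$. Fix the random choices and a time $t$
without events, and put $Y:=y(t)+\delta^*(t)$. Let $s\in[0,t]$ be minimal such that
$\delta_{\le i}\ge y$ almost everywhere on $[s,t]$. Define $Z$, $N$, $Q^*$ and $x_j\le W$ as in
the proof of Lemma~\ref{lem:related}. This time $|Z|\le y(s)$, and
\[
\int_s^tS(\delta_{\le i})\le\sum_{j\in N\setminus Q^*}x_j+W\bigl(y(s)+\delta^*(t)\bigr),
\qquad
\sum_{j\in N\setminus Q^*}p_j\le\int_s^tS(\delta^*).
\]
Adding these inequalities and applying Proposition~\ref{prop:smooth} gives
\begin{equation}\label{eq:three}
\int_s^t\bigl(S(\delta_{\le i})-S(y)\bigr)+\sum_{j\in N\setminus Q^*}(p_j-x_j)
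+W\Bigl(\max_{[s,t]}y-y(t)\Bigr)\le WY .
\end{equation}
All three terms are nonnegative, so $y\le2Y$ on $[s,t]$. Call machine $z$ \emph{fast} if
$z\le\lceil2Y\rceil$, and \emph{slow} otherwise. The work done by slow machines in classes up to
$i$ during $[s,t]$ is at most the first term of \eqref{eq:three}.

If no job of $N$ is pending in class $i$ at $t$, then $\delta_{=i}(t)\le|Z|\le2Y$. Otherwise let
$j_0$ be the first such job. Let $I\subseteq N$ consist of $j_0$ and all jobs with larger numbers
that are released by $t$. Up to time $t$, whenever a job of $I$ runs in class $i$, job $j_0$
runs at least as fast. So the fast machines do at most $\lceil2Y\rceil x_{j_0}\le(2Y+1)W$ work
on $I$ in class $i$.

For a good job $j$, the work it has received in class $i$ plus $p_j-x_j$ is at least
$p_j-\theta_{j,i}\ge\gamma$. Sum this over the good jobs of $I\setminus Q^*$. By
\eqref{eq:three}, the work of the slow machines and the terms $p_j-x_j$ add up to at most $WY$.
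Hence $I$ has at most $\delta^*(t)+(3Y+1)W/\gamma$ good jobs, where $W/\gamma=4\rho_n$.

Each job pending in class $i$ at $t$ lies in $Z$ or is a relevant job of $I$. In all cases,
\[
\delta_{=i}(t)\le O(\log n)\cdot\bigl(y(t)+\delta^*(t)+1\bigr)+\Delta .
\]
Integrate over the times with $\delta(t)>0$, which have measure at most $V\le\opt$. Then take
expectations and apply Proposition~\ref{prop:good}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nc}]
No job reaches a class with $2^{i-1}\ge V$. The classes with $2^{i+1}\le V/n^2$ receive at most
$V/n$ work in total, and machine $1$ serves them whenever they are nonempty. They therefore
contribute at most $n\cdot V/n\le\opt$. Lemma~\ref{lem:nc} bounds each of the remaining
$O(\log n)$ classes.
\end{proof}

\section{Lower Bound: Proof of Theorem~\ref{thm:lb}}\label{app:lb}

Fix a deterministic algorithm for $m\ge2$ machines of speed $1$. We run it on a tentative input,
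and then modify only parts of the input that it has not seen.

\subsection{The Tentative Input}

Set
\[
K:=\Bigl\lfloor\frac d{144}\Bigr\rfloor,\quad D:=144K,\quad
L:=\Bigl\lfloor\frac{\log R_0}{20}\Bigr\rfloor,\quad J:=KL,\quad
\Lambda:=2^LDJ^3,\quad g:=\Bigl\lfloor\frac m2\Bigr\rfloor .
\]
Then $K,L\ge1$, $D\le d$ and $m/3\le g\le m/2$.

The input $\mathcal I_0$ consists of $J$ consecutive \emph{rounds} of length $\Lambda$, starting
at time $0$. They form $L$ \emph{phases} of $K$ rounds each. If round $j$ lies in phase
$\ell\in\{1,\dots,L\}$, let $u_j:=2^{L-\ell}J^3$ and $T_j:=6Ku_j<\Lambda$. Note that
\begin{equation}\label{eq:units}
\sum_{j'\ge j}u_{j'}\le2Ku_j .
\end{equation}
Round $j$ proceeds as follows.
\begin{enumerate}
\item At its start, release $g$ \emph{long} jobs of size $Du_j$. In the operations model, each
has $D$ operations of length $u_j$. In the distortion model, each has estimate $u_j$.
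\item At the start of each of the first $\Lambda-T_j$ time units, release $m$ \emph{short} jobs
of size $1$, with one operation and an exact estimate. We call this period the \emph{stream}.
\item In the last $T_j$ time units, release nothing. We call this period the \emph{pause}.
\end{enumerate}
There are at most $mJ\Lambda$ jobs. Their sizes lie in $[1,\Lambda]$, and their total volume is
at most $2mJ\Lambda$.

Let $\Psi$ be the sum, over the algorithm's pending jobs, of the remaining volume capped at $1$.
At an integer time $\tau$, we write $\Psi(\tau)$ for its value before any releases at $\tau$. We
need a quantitative form of the standard bombardment argument~\cite{MPT94,ALT22}.

\begin{prop}\label{prop:bomb}
Let $\tau\le J\Lambda$ be an integer. Let $\mathcal I$ consist of the jobs of $\mathcal I_0$
released before $\tau$, possibly with smaller sizes that are still at least $1$. Suppose that
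$\Psi(\tau)\ge X$ on $\mathcal I$, and that some schedule for $\mathcal I$ has at most $Y$
pending jobs at $\tau$. Then the algorithm has ratio at least $X/(Y+2m)$ on an extension of
$\mathcal I$ by short jobs that satisfies $P\le R_0$ and $n/m\le R_0$.
\end{prop}
\begin{proof}
Let $M:=4(J\Lambda)^2$, and release $m$ short jobs at each of the times $\tau,\dots,\tau+M-1$.
Each such batch raises $\Psi$ by $m$, and processing lowers it at rate at most $m$. So
$\delta\ge\Psi\ge X$ throughout $[\tau,\tau+M)$, and $\alg\ge XM$.

Offline, follow the given schedule until $\tau$, and then serve the new jobs as they arrive.
Afterwards, finish the leftover jobs by list scheduling, which takes at most
$2J\Lambda+\Lambda\le3J\Lambda$ time. The cost is at most
\[
mJ\Lambda\cdot4J\Lambda+YM+mM=(Y+2m)M .
\]
Finally, $J\Lambda=144K^5L^42^L\le144(K2^L)^5$. Both $P$ and $n/m$ are at most
$5(J\Lambda)^2\le(d2^L)^{10}\le R_0$.
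\end{proof}

\subsection{Shortening the Long Jobs}

In this subsection, assume that on $\mathcal I_0$ we have $\Psi<mJ^2$ at the end of every
stream. The short volume released in a stream equals the capacity of the machines during it. So
the algorithm does less than $mJ^2$ work on long jobs in each stream.

Let $t:=J\Lambda$, and let $x_q$ be the work done on job $q$ by time $t$. Define $\mathcal I_1$
by giving each long job $q$ of round $j$ the size
\[
p_q:=u_j\cdot\min\bigl\{D,\lfloor x_q/u_j\rfloor+2\bigr\}.
\]
The job keeps its estimate, and its operations still have length $u_j$. Since $D\le d$, this is
a valid input in each of the three models. Also $x_q\le p_q\le x_q+2u_j$.

The algorithm behaves identically on $\mathcal I_0$ and $\mathcal I_1$ until $t$. Indeed, if the
size of $q$ has changed, then in both inputs more than $u_j$ volume remains after $x_q$ work. So
the job has not completed, and it has revealed the same operations. In the $\eps$-clairvoyant
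model its size is still hidden, because $u_j\ge\eps Du_j$.

\begin{prop}\label{prop:suffix}
In $\mathcal I_1$, for every $j$, the long jobs of rounds $j,\dots,J$ have total size at most
$m\sum_{j'\ge j}T_{j'}$.
\end{prop}
\begin{proof}
We first bound the work that these jobs receive by time $t$. During the pause of round $j$, only
$g$ of them have been released, so they receive at most $gT_j\le mT_j/2$. During later pauses
they receive at most $m\sum_{j'>j}T_{j'}$. During streams they receive at most
$mJ^3\le mKu_j$.

By \eqref{eq:units}, their total size exceeds this work by at most $2g\cdot2Ku_j\le2mKu_j$. The
claim follows because $3mKu_j=mT_j/2$.
\end{proof}

\begin{prop}\label{prop:algbad}
On $\mathcal I_1$, we have $\Psi(t)\ge mJ/6$.
\end{prop}
\begin{proof}
Consider a phase with first round $j$. By Proposition~\ref{prop:suffix} and \eqref{eq:units},
its $gK$ long jobs have total size at most $12mK^2u_j$. So at most $mK/6\le gK/2$ of them have
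$x_q\ge72Ku_j=Du_j/2$. Each of the others has remaining volume above $u_j\ge1$. Summing over the
phases gives $\Psi(t)\ge gKL/2\ge mJ/6$.
\end{proof}

\begin{prop}\label{prop:optgood}
Some schedule completes all jobs of $\mathcal I_1$ by time $t$.
\end{prop}
\begin{proof}
Go through the rounds in order. Allot to round $j$ as much as possible of the long volume that
has been released and not yet allotted, up to $mT_j$. Suppose that some volume is left at the
end. Let $j$ be the last round before which all earlier long volume had been allotted; round $1$
always qualifies. Then rounds $j,\dots,J$ are all filled, and only with jobs of these rounds.
This contradicts Proposition~\ref{prop:suffix}, so all long volume is allotted.

Now consider round $j$. Run each long job at a constant rate, equal to its allotment divided by
$\Lambda$. Each rate is at most $1$, since sizes are at most $\Lambda$. The rates sum to at most
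$mT_j/\Lambda$.

Cut the round into $\Lambda-T_j$ equal slots. In the $z$-th slot, run the $z$-th batch of $m$
short jobs, each at rate $1-T_j/\Lambda$, which completes them. Slots have length at least $1$,
so the batch has been released when its slot begins.

In each slot, all rates are at most $1$ and their sum is at most $m$. McNaughton's
rule~\cite{McN59} turns these rates into a feasible schedule: lay out the work of the slot job
after job, and wrap around to the next machine whenever the slot ends.
\end{proof}

\subsection{Completing the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Run the algorithm on $\mathcal I_0$.

\textbf{Case 1: $\Psi(\tau)\ge mJ^2$ at the end $\tau$ of some stream.}
Keep only the jobs released before $\tau$. A schedule that serves the short jobs on arrival has
at most $gJ\le mJ/2$ pending jobs at $\tau$. By Proposition~\ref{prop:bomb}, the ratio is at
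least $J^2/(J/2+2)\ge2J/5$.

\textbf{Case 2: there is no such stream.}
By Propositions~\ref{prop:algbad} and~\ref{prop:optgood}, we can apply
Proposition~\ref{prop:bomb} to $\mathcal I_1$ with $\tau=t$, $X=mJ/6$ and $Y=0$. The ratio is at
least $J/12$.

In both cases, the ratio is at least $KL/12=\Omega(d\log R_0)$.
\end{proof}

\end{document}
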